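\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Explicit topological generators]{Explicit topological generators for the diffeomorphism group of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short elementary proof of the theorem of Akhmedov and Cohen that $\Diff_+^1(I)$ has a finitely generated dense subgroup. We use four generators: two M\"obius maps, and two maps made of two M\"obius pieces each. We then deduce that the least possible number of generators is three, and recover topological finite generation for $\Diff_+^1(\mathbb{S}^1)$.
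\end{abstract}

\maketitle

\section{Introduction}

The \textit{topological rank} of a topological group is the least number of elements needed to generate a dense subgroup. If the elements must be found in every prescribed neighborhood of the identity, one speaks of the \textit{local rank}. We study these numbers for the group $\Diff_+^1(I)$ of increasing $C^1$-diffeomorphisms of a compact interval, with the $C^1$ topology. It is convenient to take $I=[-1,1]$.

\medskip

Akhmedov and Cohen \cite{AC} proved that both ranks are at most $10$. They build their generators by an infinite induction, which stores a countable family of diffeomorphisms on a sequence of shrinking intervals. The construction depends on a perfectness theorem of Tsuboi and on a delicate lemma about approximate iterative roots. Akhmedov \cite{A} carried this method over to higher regularity and higher dimension.

\medskip

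For smooth diffeomorphisms of closed manifolds there is another method, which goes back to Lukatskii; see Jiang and Chen \cite{JC} for its history, and \cite{D,JC} for recent results. One finds finitely many vector fields generating a dense Lie algebra, approximates the flows of sums and brackets by products of flows, and finally passes from flows to arbitrary isotopies.

\medskip

Our purpose is to show that the theorem of Akhmedov and Cohen needs none of these tools, and that the generators can simply be written down.

\begin{thm}\label{thm:main} The four maps
$$\frac{3x+1}{x+3},\qquad \frac{2x+1}{x+2},\qquad \frac{2x}{1+|x|},\qquad \frac{3x}{1+2|x|}$$
generate a dense subgroup of $\Diff_+^1(I)$.
\end{thm}

Let $P$ be the group of those $f\in\Diff_+^1(I)$ which are piecewise M\"obius (that is, piecewise fractional linear) with finitely many pieces. A \textit{break} of $f\in P$ is an interior point at which two different M\"obius maps meet. The group $P$ is dense, because $f\in P$ just means that $(f')^{-1/2}$ is piecewise affine. Our four maps topologically generate two one-parameter groups, and these produce every element of $P$ with at most one break. The proof is completed by an exact factorization.

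\begin{lem}\label{lem:factor} Every element of $P$ is a product of elements of $P$ having at most one break each.
\end{lem}

Piecewise M\"obius maps of class $C^1$ are well-known objects. They were studied by Greenberg \cite{G}, and they are used in approximation theory under the name of linear/linear rational splines; see for example \cite{IO}. The closest precedent we know for our argument is Weiner's treatment of the corresponding group on the circle \cite[Appendix B]{W}, where one-parameter subgroups are obtained by gluing M\"obius dilations. Our group $B$ below is an interval version of that construction, and we claim no priority for the idea of building piecewise M\"obius maps from such elementary ones. What we add is its use for the problem of topological generation.

\medskip

Theorem \ref{thm:main} is proved in Section 2 and Lemma \ref{lem:factor} in Section 3. Section 4 contains consequences and plays no part in that proof. The first consequence answers the $C^1$ case of Question 1.3 of \cite{AC}, where the lower bound was already observed.

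\begin{thm}\label{thm:three} The topological rank and the local rank of $\Diff_+^1(I)$ are both equal to $3$.
\end{thm}

We also recover the other two finite generation results for diffeomorphism groups in \cite{AC}.

\begin{cor}\label{cor:circle} The group $G=\{f\in\Diff_+^1(I):f'(-1)=f'(1)=1\}$ has local rank at most $5$, and $\Diff_+^1(\mathbb{S}^1)$ has local rank at most $6$.
\end{cor}

A map with a break is not $C^2$, so our method leaves the rest of the question from \cite{AC} untouched.

\begin{question} Do three elements suffice to generate a dense subgroup of $\Diff_+^k(I)$ when $2\leq k\leq\infty$?
\end{question}

\section{Four Generators for $\Diff_+^1(I)$}

For $f\in\Diff_+^1(I)$ put $\ell_f=(f')^{-1/2}$. We need two observations.

\medskip

(a-i) On any interval, the increasing M\"obius maps are exactly the primitives of the functions $(\alpha x+\beta)^{-2}$. Hence $f\in P$ if and only if $\ell_f$ is piecewise affine, and then the breaks of $f$ are the points where $\ell_f$ is not differentiable.

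\medskip

(a-ii) For a positive continuous function $k$ on $I$, define $F_k\in\Diff_+^1(I)$ by
$$F_k(x)=-1+2\,\frac{\int_{-1}^x k^{-2}}{\int_{-1}^1 k^{-2}}.$$
Then $\ell_{F_k}$ is a constant multiple of $k$, and $F_{\ell_f}=f$. The map $k\mapsto F_k$ is continuous from the uniform topology to the $C^1$ topology.

\medskip

Since each $\ell_f$ is a uniform limit of positive continuous piecewise affine functions, it follows that $P$ is dense in $\Diff_+^1(I)$.

\begin{proof}[Proof of Theorem \ref{thm:main}] For $t>0$ let
$$a_t(x)=\frac{(t+1)x+(t-1)}{(t-1)x+(t+1)},\qquad b_t(x)=\frac{tx}{1+(t-1)|x|}.$$
These maps fix $\pm1$, and their derivatives
$$a_t'(x)=\frac{4t}{((t-1)x+t+1)^2},\qquad b_t'(x)=\frac{t}{(1+(t-1)|x|)^2}$$
are positive and jointly continuous in $(t,x)$. The map $a_t$ is multiplication by $t$ in the coordinate $(1+x)/(1-x)$, and $b_t$ is multiplication by $t$ in the coordinate $y=x/(1-|x|)$. So $A=\{a_t\}$ and $B=\{b_t\}$ are continuous one-parameter subgroups of $P$, and $A$ is transitive on $(-1,1)$.

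\medskip

The maps in the theorem are $a_2,a_3,b_2,b_3$. Let $H$ be the closure of the group they generate. As $\log3/\log2$ is irrational, the numbers $2^m3^n$ with $m,n\in\mathbb{Z}$ are dense in $(0,\infty)$. Thus $H$ contains $A$ and $B$.

\medskip

Suppose that $g\in P$ has no break except possibly at $p\in(-1,1)$. Choose $a,\tilde a\in A$ with $a(0)=p$ and $\tilde a(g(p))=0$. Then $h=\tilde aga$ fixes $-1,0,1$ and is M\"obius on each half of $I$. The coordinate $y$ is also M\"obius on each half. In this coordinate each piece of $h$ is therefore a M\"obius map fixing $0$ and $\infty$, that is, a linear map. Both slopes equal $h'(0)$, so $h=b_{h'(0)}$ and $g\in H$.

\medskip

By Lemma \ref{lem:factor}, $H$ contains the dense subgroup $P$. Since $H$ is closed, $H=\Diff_+^1(I)$.
\end{proof}

The same proof applies to $a_r,a_s,b_r,b_s$ with $r=2^\epsilon$ and $s=3^\epsilon$, for any $\epsilon>0$. So the four generators may be taken as close to the identity as we wish.

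\section{Removal of Breaks}

\begin{proof}[Proof of Lemma \ref{lem:factor}] We use induction on the number $n$ of breaks of $f\in P$. There is nothing to prove if $n\leq1$, so let $n\geq2$ and write $\ell=\ell_f$. We first find a break $p$ and a \emph{positive} continuous function $k$ on $I$, affine on each side of $p$, such that $k(p)=\ell(p)$ and the slopes of $k$ and $\ell$ jump by the same amount at $p$.

\medskip

If the slope of $\ell$ jumps upward at some break $p$, say by $2c$, take $k(x)=\ell(p)+c|x-p|$. Otherwise $\ell$ is concave. In this case take any break $p$, and obtain $k$ by prolonging the two affine pieces of $\ell$ which meet at $p$. Concavity gives $k\geq\ell>0$.

\medskip

The jumps of $\ell'/\ell$ and $k'/k$ at $p$ are equal, so $\ell/k$ is differentiable at $p$. It is thus differentiable everywhere except at the other $n-1$ breaks of $f$. The map $g=F_k$ lies in $P$ and has one break, and by the chain rule
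$$\ell_{fg^{-1}}=(\ell_f/\ell_g)\circ g^{-1}=\mathrm{const}\cdot(\ell/k)\circ g^{-1}.$$
By (a-i), the element $fg^{-1}$ of $P$ has at most $n-1$ breaks. We apply the inductive hypothesis to it and write $f=(fg^{-1})g$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Exact Rank, and Related Groups}

Let $\pi(f)=(\log f'(-1),\log f'(1))$. This is a continuous homomorphism from $\Diff_+^1(I)$ to $\mathbb{R}^2$ with kernel $G$. It has a continuous section, because
\begin{equation}\label{eq:pi}
\pi(a_sb_t)=(\log s-\log t,\,-\log s-\log t).
\end{equation}

Let $G_0$ consist of the diffeomorphisms which are the identity near $\pm1$. It is dense in $G$. Indeed, take smooth functions $0\leq\chi_n\leq1$ which vanish near $\pm1$, equal $1$ for $|x|\leq1-1/n$, and satisfy $|\chi_n'|\leq2n$. If $f\in G$, then $f'(x)-1=o(1)$ and $f(x)-x=o(1/n)$ for $|x|\geq1-1/n$, so $\id+\chi_n\cdot(f-\id)\to f$ in the $C^1$ topology.

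\medskip

We write $[u,v]=uvu^{-1}v^{-1}$, and note that $fvf^{-1}$ depends only on $v$ and the restriction of $f$ to $\supp v$. The proof of the next lemma begins with the classical commutator trick of Higman and Epstein (see \cite{E}).

\begin{lem}\label{lem:normal} If $N\subseteq G$ is a nontrivial closed normal subgroup of $\Diff_+^1(I)$, then $N=G$.
\end{lem}

\begin{proof} Let $u,v\in G_0$. A nontrivial element of $N$ moves some open interval off itself. Conjugating it, we obtain $w\in N$ which moves an interval containing $\supp u\cup\supp v$ off itself. Then $wu^{-1}w^{-1}$ commutes with $v$, whence $[u,v]=[[u,w],v]\in N$. Any $f\in\Diff_+^1(I)$ agrees on $\supp v$ with some $u\in G_0$, so $[f,v]\in N$ as well. Since $G_0$ is dense in $G$ and $N$ is closed, $G/N$ is central in $\Diff_+^1(I)/N$.

\medskip

Take two smooth vector fields on $I$ with disjoint supports, one equal to $1+x$ near $-1$ and the other equal to $1-x$ near $1$. Their flows generate an abelian group $E$ with $\pi(E)=\mathbb{R}^2$. Hence $\Diff_+^1(I)=GE$, and $\Diff_+^1(I)/N$ is abelian.

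\medskip

Consequently $ABN$ is a subgroup, and it is dense by Theorem \ref{thm:main}. Write a given $g\in G$ as $\lim a_{s_n}b_{t_n}w_n$ with $w_n\in N$. Applying $\pi$ and using \eqref{eq:pi}, we get $s_n,t_n\to1$. So $w_n\to g$, and $g\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}] Two vectors in $\mathbb{R}^2$ either lie on a line through the origin or generate a lattice. As $\pi$ is onto, at least three generators are needed.

\medskip

Let $(r,s,t)=(2^\epsilon,3^\epsilon,5^\epsilon)$ with $\epsilon>0$. Fix smooth functions $\theta_{-1},\theta_0,\theta_1$ on $I$ with disjoint supports, such that $\theta_j=1$ near $j$, and put
$$f=\id+\theta_{-1}\cdot(a_s-\id)+\theta_0\cdot(b_s-\id)+\theta_1\cdot(a_t-\id).$$
As $\epsilon\to0$, the maps $a_r,b_r,f$ tend to the identity in the $C^1$ topology. In particular $f\in\Diff_+^1(I)$ for all small $\epsilon$. We show that $\Gamma=\langle a_r,b_r,f\rangle$ is then dense.

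\medskip

Since $f=a_s$ near $-1$, the map $a_r^nfa_r^{-n}$ agrees with $a_s$ on any given compact subset of $(-1,1)$ once $n$ is large. Since $f=b_s$ near $0$, the same is true of $b_r^nfb_r^{-n}$ and $b_s$. The corresponding statements hold for the inverses. It follows that $\Gamma_0=\Gamma\cap G_0$ is normalized by $a_s$ and $b_s$, as well as by $a_r$ and $b_r$. These four maps generate a dense subgroup, so $\overline{\Gamma_0}$ is normal in $\Diff_+^1(I)$.

\medskip

Near each endpoint $f$ agrees with an element of $A$, so $[a_r,f]\in\Gamma_0$. If this commutator were trivial, the previous paragraph would give $f=a_s$, whereas $f(0)=0\neq a_s(0)$. Lemma \ref{lem:normal} now shows that $G\subseteq\overline{\Gamma}$.

\medskip

Finally, $\pi(\Gamma)$ contains the lattice $(\epsilon\log4)\mathbb{Z}^2$, by \eqref{eq:pi}, and the vector $\pi(f)=\epsilon(\log3,-\log5)$. The numbers $\log4,\log3,\log5$ are linearly independent over $\mathbb{Q}$, so $\pi(\Gamma)$ is dense in $\mathbb{R}^2$ by Kronecker's theorem. If $\sigma$ is a continuous section of $\pi$, then $\sigma(\pi(\Gamma))\subseteq G\Gamma\subseteq\overline{\Gamma}$. Hence $\overline{\Gamma}$ contains $G\sigma(\mathbb{R}^2)=\Diff_+^1(I)$.
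\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}] Let $J=[-1/2,1/2]$. Extend three topological generators of $\Diff_+^1(J)$ to elements $f_1,f_2,f_3$ of $G$. Choose a nontrivial $w\in G$ supported in $J$, and let $\psi(x)=x+\delta x(1-x^2)^2$ with $\delta>0$ small. By Theorem \ref{thm:three}, all five maps can be taken arbitrarily close to the identity. Let $H\subseteq G$ be the closure of the group they generate.

\medskip

The elements of $H$ supported in $J$ form a nontrivial closed subgroup of $\Diff_+^1(J)$, and they have derivative $1$ at the ends of $J$. This subgroup is normalized by the maps $f_i|_J$, so it is normal. By Lemma \ref{lem:normal}, applied to $J$, the group $H$ contains every element of $G$ supported in $J$. As in \cite{AC}, we now enlarge supports by conjugation: the intervals $\psi^n(J)$ exhaust $(-1,1)$, so $G_0\subseteq H$ and $H=G$.

\medskip

Gluing the ends of $I$ identifies $G$ with the group of elements of $\Diff_+^1(\mathbb{S}^1)$ which fix a base point and have derivative $1$ there. By the mean value theorem, every element of $\Diff_+^1(\mathbb{S}^1)$ has derivative $1$ at some point. It therefore equals $R_1gR_2$ for some $g\in G$ and rotations $R_1,R_2$. So it suffices to add one small irrational rotation to the five generators of $G$.
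\end{proof}

\end{document}
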